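\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A double well decides the product formula in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that the Bessel functions of type $A$ satisfy a positive product formula for every multiplicity $k>0$. We prove that, for each $k$, this holds in all ranks if and only if the symmetric Dunkl translates of the functions $(x_1\cdots x_N)^{2m}e^{-|x|^2}$ are nonnegative. It is also equivalent to pointwise nonnegativity of translated Jack polynomials, to positivity of parabolic restriction, and to an inequality for the determinant of a sum of three spectra. For two summands we prove, for all $k$ and $N$, that the determinant has a genuine probability law. We also show that the positivity conjecture for shifted Jack polynomials implies the product formula for Heckman--Opdam hypergeometric functions of type $A$. The product formula conjecture itself is not settled here.
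\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exponential function turns sums into products, and much of probability and harmonic analysis rests on this fact. Its more complicated relatives seem at first to have lost the gift. The best of them have kept it, on one condition: the sum of two points must be allowed to be random.

The classical example is Gegenbauer's formula for the normalized Bessel function,
\begin{equation}\label{eq:geg}
j_\alpha(ax)\,j_\alpha(bx)=C_\alpha\int_0^\pi j_\alpha\Big(x\sqrt{a^2+b^2+2ab\cos\theta}\Big)\sin^{2\alpha}\theta\,d\theta,\qquad \alpha>-\tfrac12 .
\end{equation}
When $2\alpha+2$ is an integer, it describes the addition of two vectors with random directions. The measure remains positive for the other values of $\alpha$, although there are then no vectors to add.

This paper concerns the analogue of \eqref{eq:geg} for the Bessel function $J_N$ of the symmetric group $S_N$ with multiplicity $k>0$:
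\begin{equation}\label{eq:PF}
J_N(a,x)\,J_N(b,x)=\int_{\R^N}J_N(c,x)\,\mu_{a,b}(dc),\qquad x\in\C^N .
\end{equation}
It is conjectured that \eqref{eq:PF} holds for all $a,b\in\R^N$ with a compactly supported probability measure $\mu_{a,b}$; see \cite{R03}, \cite[Remark 3.23]{RV} and \cite{GM}. For $k=\frac12,1,2$, this measure is the law of the spectrum of a sum of two independent, invariantly distributed self-adjoint matrices with spectra $a$ and $b$. For other $k$ it would define the addition of random matrices at inverse temperature $\beta=2k$.

Positivity for a single function is now well understood. R\"osler \cite{R99} wrote the Dunkl kernel as the Laplace transform of a positive measure. McSwiggen and Sahi \cite{MS} did the same for the Opdam--Cherednik kernel, and Langen \cite{La} determined the support of their measure. Much less is known about products. R\"osler \cite{R03} proved that the distribution $\mu_{a,b}$ is nonnegative on nonnegative functions of $|c|^2$, and Mergny \cite{Me} proved positivity of the high-temperature limit of the convolution. The conjecture is also a scaling limit of Stanley's positivity conjecture for Jack structure constants \cite{St,GM}. Stanley's conjecture on the multiplicity one case has recently been announced; see \cite{Sa} and the work of Mickler cited there.

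We do not prove \eqref{eq:PF} for any new multiplicity. Our main result, Theorem \ref{thm:main}, shows that it is equivalent to statements that look far weaker. In particular, for each $k>0$, the conjecture holds in all ranks if and only if
\begin{equation}\label{eq:well}
\big\langle (c_1\cdots c_N)^{2m}\,e^{-|c|^2}\big\rangle_{a,b}\ \ge\ 0\qquad\text{for all } N,\ m\ge1\text{ and } a,b\in\R^N,
\end{equation}
where $\av{\cdot}_{a,b}$ denotes pairing with the distribution $\mu_{a,b}$. Any other double well may replace $u^{2}e^{-u^2}$. For instance, extending R\"osler's radial theorem from functions of $\sum c_i^2$ to functions of $\sum c_i^2$ and $\sum c_i^4$ would prove the whole conjecture.

Each factor in \eqref{eq:well} satisfies the inequality by itself. For the Gaussian this is the positivity of the heat kernel. For the determinant it follows from Theorem \ref{thm:det}, which shows that $c_1\cdots c_N$ always has a probability law under $\av{\cdot}_{a,b}$. With three summands in place of two, nonnegativity of the moments of the determinant is again equivalent to \eqref{eq:PF}.

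The proof of the main theorem exchanges generality for rank. A double well concentrates on a spectrum with two distinct eigenvalues. Pulling these eigenvalues apart splits the other summand into two diagonal blocks. A Laplace transform then converts the joint law of the blocks in dimension $2n$ into addition in dimension $n$.

Several ingredients are borrowed. Proposition \ref{prop:haus} is the finite-variable case of the argument of Kerov, Okounkov and Olshanski \cite{KOO}; for $k=1$ it is the spectrum estimation of Keyl and Werner \cite{KW}. The passage through diagonal blocks imitates the familiar fact that every Littlewood--Richardson number equals one with a rectangular factor. The induction in Theorem \ref{thm:det} is a random version of the polar derivatives behind the theorems of Grace and Walsh \cite{Wa}.

\subsection{Overview}

Section \ref{sec:prelim} recalls the facts about Bessel functions and Jack polynomials that we use.

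Section \ref{sec:main} begins with two criteria for positivity (Propositions \ref{prop:heat} and \ref{prop:haus}) and a limit formula (Proposition \ref{prop:split}). These lead to Theorem \ref{thm:main}.

Section \ref{sec:appl} contains the unconditional theorem on determinants. It then turns to Heckman--Opdam functions, whose product formula we derive from a conjecture of Alexandersson and F\'eray (Theorem \ref{thm:trig}).

\section{Preliminaries}\label{sec:prelim}

We fix $k>0$ throughout. For $x\in\R^N$ put $p_j(x)=\sum_i x_i^j$, $\det x=\prod_i x_i$ and $\delta_N(x)=\prod_{i<j}|x_i-x_j|^{2k}$. Let $\one=(1,\dots,1)$. Inverses and inequalities between vectors are taken coordinatewise.

\subsection{Bessel functions and translation}

The Dunkl operators are
\[
T_i=\partial_i+k\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}.
\]
The Dunkl kernel $E(\cdot,\xi)$ is the unique analytic solution of $T_if=\xi_if$ with $f(0)=1$. It is symmetric in its two arguments and invariant under their simultaneous permutation \cite{dJ93}. The same is true for any other reflection group. The Bessel function is
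\[
J_N(a,x)=\frac1{N!}\sum_{w\in S_N}E(a,wx),\qquad\text{and}\qquad J_N(a,x+t\one)=e^{tp_1(a)}J_N(a,x).
\]
By \cite{R99}, $E(a,\cdot)$ is the Laplace transform of a probability measure on $\conv(S_Na)$, and by \cite{GR} the support of this measure contains $a$. Symmetrizing gives a probability measure $\rho_a$ with
\begin{equation}\label{eq:lap}
J_N(a,x)=\int e^{\langle x,\eta\rangle}\rho_a(d\eta),\qquad a\in\supp\rho_a\subset\conv(S_Na).
\end{equation}

The intertwining operator $V_k$ sends $e^{\langle x,\cdot\rangle}$ to $E(\cdot,x)$ and is a homeomorphism of $C^\infty(\R^N)$ \cite{dJ06}. For $a_1,\dots,a_r\in\R^N$ and smooth symmetric $f$, define
\[
\av{f}_{a_1,\dots,a_r}=\int V_k^{-1}f\;d(\rho_{a_1}*\cdots*\rho_{a_r}).
\]
This is a compactly supported distribution, and $\av{f}_{a,b}$ is the symmetric Dunkl translate of $f$. It satisfies
\begin{equation}\label{eq:char}
\av{J_N(\cdot,x)}_{a_1,\dots,a_r}=\prod_j J_N(a_j,x).
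\end{equation}
The Taylor coefficients of $J_N(c,x)$ in $x$ span the symmetric polynomials in $c$, which are dense among smooth symmetric functions. Hence \eqref{eq:char} characterizes the distribution. In particular, for smooth $g$ on $\R$,
\begin{equation}\label{eq:trace}
\av{g(p_1)f}_{a_1,\dots,a_r}=g\Big(\sum_jp_1(a_j)\Big)\av{f}_{a_1,\dots,a_r},\qquad
\av{f}_{a_1+t\one,a_2,\dots,a_r}=\av{f(\cdot+t\one)}_{a_1,\dots,a_r}.
\end{equation}

We call the pair $(a,b)$ \emph{positive} if \eqref{eq:PF} holds with a compactly supported probability measure. In that case $\int\rho_c\,\mu_{a,b}(dc)=\rho_a*\rho_b$, so \eqref{eq:lap} gives
\begin{equation}\label{eq:supp}
\supp\mu_{a,b}\subset\conv(S_Na)+\conv(S_Nb).
\end{equation}

The transform $\hat f(x)=\int f(c)J_N(c,-ix)\delta_N(c)\,dc$ is a bijection of the space of symmetric Schwartz functions. Up to a positive constant $C$, its inverse is obtained by replacing $-i$ with $i$ \cite{dJ93}. By \eqref{eq:lap} the inversion integral converges in $C^\infty(\R^N)$, so
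\begin{equation}\label{eq:four}
\av{f}_{a_1,\dots,a_r}=C\int\hat f(x)\prod_jJ_N(a_j,ix)\,\delta_N(x)\,dx .
\end{equation}
The transform of $e^{-p_2/4t}$ is a positive multiple of $e^{-tp_2}$. Therefore $\av{e^{-p_2/4t}}_{a,b,c}$ is a positive multiple of
\begin{equation}\label{eq:K}
K_t(a,b,c)=\int e^{-t|x|^2}J_N(a,ix)J_N(b,ix)J_N(c,ix)\,\delta_N(x)\,dx .
\end{equation}
Finally, the heat kernel is positive \cite{R98}. That is, for $t>0$ there are probability measures $H_{t,b}$ with
\begin{equation}\label{eq:heat}
\int J_N(b',ix)\,H_{t,b}(db')=e^{-t|x|^2}J_N(b,ix).
\end{equation}

\subsection{Jack polynomials}

Let $P_\lambda$ be the monic Jack symmetric function with parameter $1/k$. Let $Q_\lambda$ be the positive multiple of $P_\lambda$ for which $\sum P_\lambda(x)Q_\lambda(y)=\prod(1-x_iy_j)^{-k}$. Both have nonnegative monomial coefficients. Put $[\gamma]_\lambda=\prod_i(\gamma-k(i-1))_{\lambda_i}$. Then $P_\lambda(1^N)=[kN]_\lambda/h_\lambda$, where $h_\lambda>0$ does not depend on $N$. The same constants $g^\lambda_{\mu\nu}$ occur in the two expansions
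\[
Q_\mu Q_\nu=\sum_\lambda g^\lambda_{\mu\nu}Q_\lambda,\qquad P_\lambda(x,y)=\sum_{\mu,\nu}g^\lambda_{\mu\nu}P_\mu(x)P_\nu(y).
\]
For these facts see \cite[Chapter VI]{Mac}. When there are $N$ variables, partitions have at most $N$ parts.

We need three formulas from \cite{OO}. The first is
\[
J_N(a,x)=\sum_\lambda\frac{P_\lambda(a)Q_\lambda(x)}{[kN]_\lambda}.
\]
Together with \eqref{eq:char}, it gives
\begin{equation}\label{eq:transl}
\av{P_\lambda}_{a,b}=[kN]_\lambda\sum_{\mu,\nu}g^\lambda_{\mu\nu}\frac{P_\mu(a)P_\nu(b)}{[kN]_\mu[kN]_\nu},
\qquad
\av{f}_{a,b}=\sum_\mu\frac{P_\mu(b)\,(Q_\mu(T)f)(a)}{[kN]_\mu}
\end{equation}
for symmetric polynomials $f$.

The second is the binomial formula. The shifted Jack polynomial $P^*_\mu$ has top homogeneous term $P_\mu$, and $P_\mu^*(\lambda)=0$ unless $\mu\subset\lambda$. Writing $\Omega_\lambda=P_\lambda/P_\lambda(\one)$, we have
\begin{equation}\label{eq:binom}
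\Omega_\lambda(\one+x)=\sum_\mu\frac{P^*_\mu(\lambda)Q_\mu(x)}{[kN]_\mu},\qquad
e^{p_1}P_\mu=\sum_\lambda P^*_\mu(\lambda)\frac{Q_\lambda}{h_\lambda}.
\end{equation}
The identity on the right follows from the one on the left by expanding $J_N(a+\one,x)=e^{p_1(x)}J_N(a,x)$.

The third is an integral formula, which we state using Anderson's description of its kernel \cite{An}. Let $x\in\R^N$, and let $\theta$ have the Dirichlet law with parameters $(k,\dots,k)$. Let $y\in\R^{N-1}$ list the roots of $u\mapsto\sum_i\theta_i\prod_{j\ne i}(u-x_j)$. Then
\begin{equation}\label{eq:corner}
\mathbb E\,\frac{Q_\mu(y)}{[k(N-1)]_\mu}=\frac{Q_\mu(x)}{[kN]_\mu},\qquad \ell(\mu)<N .
\end{equation}

For $\gamma>k(N-1)$, let $L^N_\gamma$ be the probability measure on $\R_+^N$ with density proportional to $(\det c)^{\gamma-k(N-1)-1}e^{-p_1(c)}\delta_N(c)$. The Laplace transform formula of \cite{BF,BR} states that, for $x>-\one$,
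\begin{equation}\label{eq:BR}
\int J_N(c,-x)P_\lambda(c)\,L^N_\gamma(dc)=[\gamma]_\lambda\,P_\lambda\big((\one+x)^{-1}\big)\det(\one+x)^{-\gamma}.
\end{equation}

\section{Main results}\label{sec:main}

We start with two ways to recognize a positive pair.

\begin{prop}\label{prop:heat}
If $K_t(a,b,c)\ge0$ for all $t>0$ and $c\in\R^N$, then $(a,b)$ is positive.
\end{prop}

\begin{proof}
By inversion, $\mu_t(dc)=CK_t(a,b,-c)\delta_N(c)\,dc$ is a symmetric probability measure with
\[
\int J_N(c,ix)\,\mu_t(dc)=e^{-t|x|^2}J_N(a,ix)J_N(b,ix).
\]
Let $f$ be a symmetric polynomial, and apply $f(-iT)$ at $x=0$. We find that $\int f\,d\mu_t$ is a polynomial in $t$ with constant term $\av f_{a,b}$. As $t\to0$, a subsequence of $\mu_t$ therefore converges weakly to a probability measure with moments $\av f_{a,b}$. Since $\av{p_2^j}_{a,b}$ grows at most exponentially in $j$, this measure has compact support.
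\end{proof}

\begin{prop}\label{prop:haus}
Suppose that $s=p_1(a)+p_1(b)>0$ and that $\av{P_\lambda}_{a,b}\ge0$ for all $\lambda$. Then $(a,b)$ is positive.
\end{prop}

\begin{proof}
For $|\lambda|=n$ put $M_n(\lambda)=n!\,s^{-n}\av{Q_\lambda}_{a,b}/h_\lambda\ge0$. Take the part of degree $n$ in the second identity of \eqref{eq:binom}, and use \eqref{eq:trace}. For $|\mu|=m$ this gives
\[
\sum_{|\lambda|=n}M_n(\lambda)P^*_\mu(\lambda)=n(n-1)\cdots(n-m+1)\,s^{-m}\av{P_\mu}_{a,b}.
\]
The case $m=0$ shows that $M_n$ is a probability measure. The vector $s\lambda/n$ lies in a fixed simplex, and $P^*_\mu(\lambda)=P_\mu(\lambda)+O(n^{m-1})$. So any weak limit of the laws of $s\lambda/n$ integrates $P_\mu$ to $\av{P_\mu}_{a,b}$.
\end{proof}

When $N=2n$, we write $\sigma=(1,\dots,1,-1,\dots,-1)$, with $n$ entries of each sign. Translating far in the direction $\sigma$ splits the Bessel function in two.

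\begin{prop}\label{prop:split}
Let $\xi=(x,y)\in\R^n\times\R^n$ with $\min_i x_i>\max_j y_j$. Then, locally uniformly in $z=(a,b)\in\R^n\times\R^n$,
\[
\lim_{s\to\infty}\frac{J_{2n}(s\sigma+z,\xi)}{J_{2n}(s\sigma,\xi)}=J_n(a,x)\,J_n(b,y).
\]
\end{prop}

\begin{proof}
For $w\in S_{2n}$ put $u_{s,w}(z)=E(s\sigma+z,w\xi)/J_{2n}(s\sigma,\xi)$. These functions are Laplace transforms of positive measures on the ball of radius $|\xi|$, whose masses add up to $(2n)!$. Every sequence $s\to\infty$ thus has a subsequence along which they converge, with all derivatives and locally uniformly, to entire functions $u_w$. It suffices to identify the average $u$ of the $u_w$.

Write $i\sim j$ when $i\neq j$ and $\sigma_i=\sigma_j$. The Dunkl equations at the point $s\sigma+z$ read
\[
\partial_iu_{s,w}(z)+k\sum_{j\sim i}\frac{u_{s,w}(z)-u_{s,w}(s_{ij}z)}{z_i-z_j}
+k\sum_{j:\,\sigma_j\ne\sigma_i}\frac{u_{s,w}(z)-u_{s,s_{ij}w}(z)}{2s\sigma_i+z_i-z_j}=(w\xi)_i\,u_{s,w}(z).
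\]
The last sum tends to zero. Hence $u_w=\kappa_wE'(\cdot,w\xi)$, where $\kappa_w\ge0$ and $E'$ is the Dunkl kernel of $S_n\times S_n$.

By \eqref{eq:lap} and the hypothesis on $\xi$, the maximum of $\langle\sigma,\cdot\rangle$ on $\supp\rho_\xi$ is $\langle\sigma,\xi\rangle$. The normalized measures $e^{s\langle\sigma,\eta\rangle}\rho_\xi(d\eta)$ concentrate where this maximum is attained, so $u(t\sigma)=e^{t\langle\sigma,\xi\rangle}$ for real $t$. On the other hand, $E'(t\sigma,w\xi)=e^{t\langle\sigma,w\xi\rangle}$. It follows that $\kappa_w=0$ unless $\langle\sigma,w\xi\rangle=\langle\sigma,\xi\rangle$, that is, unless $w\in S_n\times S_n$. Since $u$ is $S_n\times S_n$-invariant and $u(0)=1$, averaging over this group gives $u(z)=J_n(a,x)J_n(b,y)$.
\end{proof}

A \emph{double well} is a nonnegative Schwartz function $\varphi$ on $\R$ that attains its maximum exactly at $\pm1$. Examples are $u^2e^{-u^2}$ and $e^{-(u^2-1)^2}$. Fix a double well, and consider the following statements.

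\begin{itemize}
\item[$(\mathrm P_N)$] Every pair $a,b\in\R^N$ is positive.
\item[$(\mathrm J_N)$] $\av{P_\lambda}_{a,b}\ge0$ for all $\lambda$ and all $a,b\in\R^N_+$.
\item[$(\mathrm D_N)$] $\av{\det^m}_{a,b,c}\ge0$ for all $m\ge1$ and all $a,b,c\in\R^N_+$.
\item[$(\mathrm W_{2n})$] $\av{\prod_i\varphi(c_i)^m}_{a,b}\ge0$ for all $m\ge1$ and all $a,b\in\R^{2n}$.
\item[$(\mathrm S_{2n})$] The pair $(a,\sigma)$ is positive for every $a\in\R^{2n}$.
\item[$(\mathrm R_{2n})$] For every $c\in\R^{2n}$ there is a compactly supported probability measure $\nu_c$ with
\begin{equation}\label{eq:res}
J_{2n}(c,(x,y))=\int J_n(a,x)J_n(b,y)\,\nu_c(da,db),\qquad x,y\in\C^n.
\end{equation}
\end{itemize}

We can now state our main theorem.

\begin{thm}\label{thm:main}
For every $k>0$ and all $N,n\ge1$,
\[
(\mathrm P_N)\iff(\mathrm J_N)\iff(\mathrm D_N),\qquad
(\mathrm P_{2n})\implies(\mathrm W_{2n})\implies(\mathrm S_{2n})\implies(\mathrm R_{2n})\implies(\mathrm P_n).
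\]
Hence if one of the six statements holds in every dimension, so do the other five.
\end{thm}

\begin{proof}
The implication $(\mathrm P_{2n})\Rightarrow(\mathrm W_{2n})$ is immediate. By \eqref{eq:supp}, a positive pair in $\R_+^N$ has its measure supported in $\R^N_+$. Thus $(\mathrm P_N)$ implies $(\mathrm J_N)$, and applying it twice gives $(\mathrm D_N)$. Adding multiples of $\one$ to $a$ and $b$ does not affect positivity of the pair, so $(\mathrm J_N)\Rightarrow(\mathrm P_N)$ follows from Proposition \ref{prop:haus}. Four implications remain.

\smallskip
\emph{$(\mathrm D_N)$ implies $(\mathrm P_N)$.} Fix $a,b,c\in\R^N$ and $t>0$. Put $r=\sqrt{2tm}$ and
\[
f_m(v)=\det(\one+v/r)^m\,e^{-mp_1(v)/r}.
\]
Then $f_m\to e^{-p_2/4t}$ locally uniformly on $\C^N$, and hence in $C^\infty(\R^N)$. By \eqref{eq:trace}, $\av{f_m}_{a,b,c}$ is a positive multiple of $\av{\det^m}_{a+r\one/3,\,b+r\one/3,\,c+r\one/3}$. For large $m$ these three vectors lie in $\R^N_+$, so $\av{f_m}_{a,b,c}\geq0$. In the limit $K_t(a,b,c)\ge0$, and Proposition \ref{prop:heat} applies.

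\smallskip
\emph{$(\mathrm W_{2n})$ implies $(\mathrm S_{2n})$.} Let $N=2n$ and $f(c)=e^{-p_1(c)^2}\prod_i\varphi(c_i)$. By \eqref{eq:trace}, $\av{f^m}_{a,b}\ge0$ for all $a,b$. Write this inequality in the form \eqref{eq:four}, and integrate the variable $b$ against a heat kernel \eqref{eq:heat}. We obtain
\begin{equation}\label{eq:smooth}
\int e^{-t|x|^2}J_N(a,ix)J_N(b,ix)\,\frac{\widehat{f^m}(x)}{\widehat{f^m}(0)}\,\delta_N(x)\,dx\ \ge\ 0\qquad(a,b\in\R^N,\ t>0).
\end{equation}
The function $f$ attains its maximum exactly on the orbit $S_N\sigma$. The probability measures proportional to $f^m\delta_N\,dc$ therefore concentrate on this orbit as $m\to\infty$. The quotient in \eqref{eq:smooth} is bounded by $1$, and it tends to $J_N(\sigma,-ix)$. This equals $J_N(\sigma,ix)$, because $-\sigma\in S_N\sigma$. Dominated convergence gives $K_t(a,\sigma,b)\ge0$, and Proposition \ref{prop:heat} applies again.

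\smallskip
\emph{$(\mathrm S_{2n})$ implies $(\mathrm R_{2n})$.} Keep $N=2n$. Fix $c\in\R^N$ and let $M=\max_i|c_i|$. By scaling, $(c,s\sigma)$ is positive for all $s>0$. Let $v$ be a random vector with law $\mu_{c,s\sigma}$, arranged in decreasing order, and put $z=v-s\sigma$.

We first show that the laws of $z$ are tight as $s\to\infty$. By \eqref{eq:supp} we have $|v_i|\le s+M$. Apply $\sum T_i^2$ to \eqref{eq:PF} at $x=0$. Since $\nabla_xJ_N(s\sigma,0)=0$, the result is $\mathbb E|v|^2=|c|^2+Ns^2$. Therefore
\[
\mathbb E\sum_i\big(s+M-|v_i|\big)\ \le\ \frac{N(s+M)^2-\mathbb E|v|^2}{s+M}\ \le\ 2NM .
\]
All terms on the left are nonnegative. So, with probability at least $1-2NM/R$, every $v_i$ is within $R+M$ of $s$ or $-s$. Moreover $p_1(v)=p_1(c)$ by \eqref{eq:trace}. For large $s$ this forces exactly $n$ coordinates of each kind, which proves tightness. Let $\nu_c$ be a weak limit point of the laws of $z$.

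Take $\xi=(x,y)$ as in Proposition \ref{prop:split}. The product formula says that
\[
J_N(c,\xi)=\mathbb E\,\frac{J_N(s\sigma+z,\xi)}{J_N(s\sigma,\xi)}.
\]
By \eqref{eq:supp}, $v=v'+v''$ with $|v'|\le|c|$ and $v''\in\conv(S_Ns\sigma)$. By \eqref{eq:lap}, the function $J_N(\cdot,\xi)$ is convex and symmetric, and
\[
J_N(v,\xi)\le e^{|c||\xi|}J_N(v'',\xi)\le e^{|c||\xi|}J_N(s\sigma,\xi).
\]
The quotients are thus uniformly bounded. Proposition \ref{prop:split} and tightness now give \eqref{eq:res} for all real $x,y$ with $\min x_i>\max y_j$.

On the support of $\nu_c$ we have $a\le M\one$, $b\ge-M\one$ and $p_1(a)+p_1(b)=p_1(c)$. Taking $\xi=t\sigma$ with $t>0$ shows that $p_1(a)-p_1(b)$ has the same law as $\langle\sigma,\eta\rangle$ under $\rho_c$. In particular it is bounded. Hence $\nu_c$ has compact support, and \eqref{eq:res} extends to all complex $x,y$ by analyticity.

\smallskip
\emph{$(\mathrm R_{2n})$ implies $(\mathrm P_n)$.} It is enough to prove $(\mathrm J_n)$. We may take $\nu_c$ to be $S_n\times S_n$-invariant. Since $\int\rho_a\otimes\rho_b\,d\nu_c=\rho_c$, the measure $\nu_c$ is supported in $\conv(S_{2n}c)$. Its moments are polynomials in $c$, so it depends weakly continuously on $c$.

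Fix $\lambda$ with at most $n$ parts. On $\R_+^n\times\R_+^n$ consider a positive measure and a signed measure:
\[
\Lambda=\int P_\lambda(c)\,\nu_{(c,0)}\,L^n_{2kn}(dc),\qquad
\Lambda'(da,db)=\av{P_\lambda}_{a,b}\,L^n_{kn}(da)\,L^n_{kn}(db).
\]
Here $(c,0)$ is $c\in\R^n$ padded with $n$ zeros. We claim that $\Lambda=\Lambda'$. Both measures are $S_n\times S_n$-invariant and have an exponential moment. It therefore suffices to show that they give the same integral to $J_n(a,-x)J_n(b,-y)$ for $\xi=(x,y)$ near $0$.

For $\Lambda'$, use \eqref{eq:transl} and then \eqref{eq:BR} in each of the two variables. The factors $[kn]_\mu$ and $[kn]_\nu$ cancel, and the integral is
\begin{equation}\label{eq:common}
[kn]_\lambda\,P_\lambda\big((\one+\xi)^{-1}\big)\det(\one+\xi)^{-kn}.
\end{equation}
For $\Lambda$, the integral is
\begin{equation}\label{eq:sing}
\int J_{2n}\big((c,0),-\xi\big)P_\lambda(c)\,L^n_{2kn}(dc).
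\end{equation}
By \eqref{eq:BR} at $x=0$, for every $\kappa$ with at most $2n$ parts,
\[
\int P_\kappa(c,0)\,L^n_{2kn}(dc)=\frac{[2kn]_\kappa[kn]_\kappa}{h_\kappa},\qquad
\int P_\kappa\,dL^{2n}_\gamma=\frac{[\gamma]_\kappa[2kn]_\kappa}{h_\kappa}.
\]
Both sides of the first identity vanish if $\ell(\kappa)>n$. Thus for a symmetric polynomial $f$ in $2n$ variables, $\int f\,dL^{2n}_\gamma$ is a polynomial in $\gamma$, and its value at $\gamma=kn$ is $\int f(c,0)\,L^n_{2kn}(dc)$. Now expand \eqref{eq:BR}, in $2n$ variables, as a Taylor series in $\xi$. Each coefficient is a polynomial identity in $\gamma$. Setting $\gamma=kn$ shows that \eqref{eq:sing} equals \eqref{eq:common}.

Hence $\Lambda'=\Lambda\ge0$. The density of $L^n_{kn}$ is positive almost everywhere on $\R_+^n$, so the polynomial $\av{P_\lambda}_{a,b}$ is nonnegative on $\R_+^n\times\R^n_+$.
\end{proof}

\begin{cor}\label{cor:well}
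Fix $k>0$. Each of the following conditions, imposed for all even $N$ and all $a,b\in\R^N$, is equivalent to the positive product formula in all ranks.
\begin{enumerate}
\item $\av{\det^{2m}e^{-p_2}}_{a,b}\ge0$ for all $m\ge1$.
\item $\av{F(p_2,p_4)}_{a,b}\ge0$ for all smooth $F\ge0$ on $\R^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Both conditions are necessary. After rescaling $a$ and $b$, the first is $(\mathrm W_N)$ for $\varphi(u)=u^2e^{-u^2}$. The second contains $(\mathrm W_N)$ for $\varphi(u)=e^{-(u^2-1)^2}$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The determinant of a sum of two spectra}

Condition $(\mathrm D_N)$ involves three summands, and Corollary \ref{cor:well}(1) involves a Gaussian factor. Once the third summand or the Gaussian is removed, positivity can be proved outright.

\begin{thm}\label{thm:det}
For every $k>0$, every $N$ and all $a,b\in\R^N$, there is a bounded real random variable $D$ such that $\av{\det^m}_{a,b}=\mathbb E D^m$ for all $m\ge0$.
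\end{thm}

\begin{proof}
We write $-b$ in place of $b$. The sequence $\av{\det^m}_{a,-b}$ grows at most exponentially. By Hamburger's theorem it is therefore enough to show that
\begin{equation}\label{eq:sq}
\av{q(\det)^2}_{a,-b}\ge0
\end{equation}
for every real polynomial $q$.

Take $\lambda=\varnothing$ in \eqref{eq:BR}, set $a=\one+x$, and apply $Q_\mu(T)$. Using \eqref{eq:BR} again, we get
\[
Q_\mu(T)(\det a)^{-\gamma}=(-1)^{|\mu|}[\gamma]_\mu\,Q_\mu(a^{-1})(\det a)^{-\gamma}.
\]
After multiplication by $(\det a)^\gamma$, both sides are polynomials in $\gamma$. Put $\gamma=-m$ and insert the result in \eqref{eq:transl}. For all $a$ with nonzero coordinates,
\begin{equation}\label{eq:detm}
\av{\det{}^m}_{a,-b}=(\det a)^m\sum_{\mu:\ \mu_1\le m}\frac{[-m]_\mu}{[kN]_\mu}P_\mu(b)Q_\mu(a^{-1}).
\end{equation}

We prove \eqref{eq:sq} by induction on $N$. The case $N=1$ is trivial. By \eqref{eq:trace} we may subtract $b_N\one$ from both $a$ and $b$, so that $b=(b',0)$. By continuity we may assume that no $a_i$ vanishes. Only partitions with $\ell(\mu)<N$ now contribute to \eqref{eq:detm}.

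Apply \eqref{eq:corner} with $x=a^{-1}$. The resulting random vector $y$ satisfies
\[
\det a\,\det y=d,\qquad\text{where } d=\sum_i\theta_ia_i,
\]
and $d\ne0$ almost surely. Comparison with \eqref{eq:detm} in dimension $N-1$ gives
\[
\av{\det{}^m}_{a,-b}=\mathbb E\big[d^m\av{\det{}^m}_{y^{-1},-b'}\big].
\]
The quantity in brackets is a polynomial in $y$, so it is bounded. By linearity,
\[
\av{q(\det)^2}_{a,-b}=\mathbb E\,\av{q(d\cdot\det)^2}_{y^{-1},-b'},
\]
and this is nonnegative by the induction hypothesis.
\end{proof}

Replacing $a$ with $a-z\one$ shows that the value of the characteristic polynomial at any real point $z$ also has a probability law.

\subsection{Heckman--Opdam hypergeometric functions}

Let $F_s(x)$ be the Heckman--Opdam function of type $A$ on $\R^N$, and let $\varrho$ be the $k$-weighted Weyl vector. Then $F_{\lambda+\varrho}(\log a)=\Omega_\lambda(a)$. The usual route to a product formula for $F_s$ passes through the structure constants of Macdonald polynomials \cite{GM}. The next theorem shows that a statement about Jack polynomials is enough.

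Define constants $c^\kappa_{\mu\nu}$ by $P^*_\mu P^*_\nu=\sum_\kappa c^\kappa_{\mu\nu}P^*_\kappa$. They vanish unless $\mu,\nu\subset\kappa$. A conjecture of Alexandersson and F\'eray \cite{AF} implies that they are nonnegative for all $k>0$.

\begin{thm}\label{thm:trig}
Fix $k>0$ and $N$. Suppose that $c^\kappa_{\mu\nu}\ge0$ for all partitions with at most $N$ parts. Then for all $x,y\in\R^N$ there is a compactly supported probability measure $m_{x,y}$ with
\[
F_s(x)F_s(y)=\int F_s(z)\,m_{x,y}(dz),\qquad s\in\C^N.
\]
\end{thm}

\begin{proof}
Let $a\ge\one$. We work with matrices indexed by the partitions inside the rectangle $(M^N)$. Define $h'_\lambda>0$ by $Q_\lambda/h_\lambda=P_\lambda/h'_\lambda$, and set
\[
U_{\lambda\mu}=\frac{P^*_\mu(\lambda)}{h'_\lambda},\qquad D_a=\operatorname{diag}\big(\Omega_\lambda(a)\big),\qquad
\Psi_{\kappa\mu}=\sum_\nu c^\kappa_{\mu\nu}\frac{Q_\nu(a-\one)}{[kN]_\nu}\ \ge\ 0 .
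\]
The first identity in \eqref{eq:binom} gives $D_aU=U\Psi$. The second says that $U_{\lambda\mu}$ is the coefficient of $P_\lambda$ in $e^{p_1}P_\mu$.

Let $\bar\lambda=(M-\lambda_N,\dots,M-\lambda_1)$, so that $P_{\bar\lambda}(a)=(\det a)^MP_\lambda(a^{-1})$. The $P_\lambda$ are orthogonal on the unit torus with weight $\prod_{i<j}|z_i-z_j|^{2k}$ \cite[VI.10]{Mac}. Their squared norms $n_\lambda$ satisfy $n_{\bar\lambda}=n_\lambda$. The map
\[
X\mapsto X^\dagger,\qquad X^\dagger_{\lambda\mu}=X_{\bar\mu\bar\lambda}\,n_\mu/n_\lambda,
\]
reverses products and preserves entrywise nonnegativity. On the torus, the inner product of $p_1^jP_\mu$ with $P_\lambda$ equals that of $p_1^jP_{\bar\lambda}$ with $P_{\bar\mu}$. Hence $U^\dagger=U$. Also $D_a^\dagger=(\det a)^MD_{a^{-1}}$. It follows that $(\det a)^MUD_{a^{-1}}=\Psi^\dagger U$. In other words,
\[
\Omega_\kappa(a^{-1})P^*_\kappa(\lambda)=\sum_\mu\Phi_{\lambda\mu}P^*_\kappa(\mu),\qquad
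\Phi_{\lambda\mu}=(\det a)^{-M}\,\frac{h'_\lambda}{h'_\mu}\,\Psi^\dagger_{\lambda\mu}\ \ge\ 0 .
\]
The case $\kappa=\varnothing$ shows that $\Phi$ is a stochastic matrix.

Let $b_1\ge\dots\ge b_N>0$, and take $\lambda=\lfloor nb\rfloor$ and $M=\lambda_1$. Sample $\mu$ from row $\lambda$ of $\Phi$. Then $\mu/n$ lies in $[0,b_1]^N$, and any weak limit $m$ of its laws as $n\to\infty$ satisfies
\[
\Omega_\kappa(a^{-1})\Omega_\kappa(b)=\int\Omega_\kappa\,dm\qquad\text{for all }\kappa.
\]
The cases $\kappa=(1^N)$ and $\kappa=(2^N)$ show that $\det$ is a positive constant on $\supp m$. So $\supp m$ is a compact subset of the open orthant. Homogeneity removes the restriction $a\ge\one$.

Taking logarithms, we obtain the required identity for $s=\varrho+\sum_i z_i(1^i,0^{N-i})$ with nonnegative integers $z_i$. Both sides are entire in $s$ and bounded by $Ce^{\tau|\operatorname{Re}s|}$ for some $C,\tau$. Carlson's theorem, applied to one variable $z_i$ at a time as in \cite[Theorem 3.1]{MS}, extends the identity to all $s$.
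\end{proof}

\subsection{Further prospects}

Theorem \ref{thm:main} leaves two concrete problems. The first is $(\mathrm J_N)$. By \eqref{eq:transl}, it asks only that a weighted sum of the constants $g^\lambda_{\mu\nu}$ be nonnegative. A formula for $\av{P_\lambda}_{a,b}$ with nonnegative monomial coefficients would therefore prove \eqref{eq:PF}, without any rule for the individual structure constants.

The second is to insert a Gaussian factor into Theorem \ref{thm:det}. Each factor can be treated by induction through \eqref{eq:corner}. For the determinant, that formula is applied to $(a-b_N\one)^{-1}$. For the Gaussian, whose translate is an elementary multiple of a Bessel function, it is applied to $a$ itself. We have not found a way to run the two inductions together. By Corollary \ref{cor:well}, doing so would prove the product formula in type $A$.

\end{document}
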